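# Ground States of Heavy Vesicles: Exact Axial Symmetry and the Transition Line Near the Sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the lowest-energy shape of a heavy vesicle on a hard, non-attractive wall in two regions of its phase diagram, without assuming any symmetry or restricting the trial shapes. For every reduced volume $v<1$, the ground state becomes exactly axisymmetric at a finite value of the gravity parameter $g$, and tends to a non-wetting sessile drop as $g\to\infty$. For $v$ close to 1, we treat all $g>0$. The ground state is non-axisymmetric below the line $g^*\simeq\frac{144}{7}(1-v)$ and axisymmetric above it, and its limiting shape and energy are found in closed form. We also prove that a "pinned" state, touching the wall in one point, does not exist for any $g>0$.

PACS numbers: 68.10.-m, 82.70.-y, 87.22.Bt

Giant vesicles are usually observed at the bottom of a chamber, where a small excess density $\Delta\rho$ of the enclosed solution holds them in place. Their weight competes with the bending rigidity $\kappa$ through the parameter $g=g_0\Delta\rho R_0^4/\kappa$, where $g_0$ is the acceleration of gravity and $4\pi R_0^2$ is the membrane area. Kraus, Seifert and Lipowsky [1] computed the resulting phase diagram numerically, using a soft wall for the non-axisymmetric shapes. They found that prolates lying on their side turn into axisymmetric shapes along a line $g^*(v)$. Two restricted families of trial shapes indicated a continuous transition with $g^*\to0$ as $v\to1$. For large $g$, they expected axial symmetry to be reached asymptotically. For small $g$, they described a pinned state, which survives up to $g\simeq0.45$ if the volume is free.

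These calculations were later used to correct shape measurements [2]. The flattening of heavy vesicles has served as a tensiometer [3], and buoyancy has been combined with wall potentials of finite range [4]. On the rigorous side, ground states are known to exist without gravity [5], and balls are known to minimize bending energies with a weak nonlocal term [6]. To our knowledge, neither the symmetry of the ground state under gravity nor the exact transition line has been established.

As in the phase diagram of Ref. [1], we take zero spontaneous curvature and zero contact energy. In units $\kappa=R_0=1$,

$$F=W+gM,\qquad W=\frac12\int_\Sigma H^2\,dA,\qquad M=\int_\Omega z\,dV .\tag{1}$$

The vesicle occupies a region $\Omega\subset\{z>0\}$ with area $A=4\pi$ and volume $V=4\pi v/3$. Its boundary $\Sigma$ has outer normal $\nu$, curvature tensor $\mathrm{II}$, and $H=C_1+C_2$. We admit every embedded topological sphere of Sobolev class $W^{2,4}$, i.e., every such surface that is locally a graph with second derivatives in $L^4$. This class allows curvature jumps at a contact line, as well as the logarithmic curvature caused by a point force [7]. A ground state is a global minimum of $F$, and "axisymmetric" always refers to a vertical axis.

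We prove three statements. In the second, $D_v$ is the sessile drop with contact angle $\pi$ that has the same area and volume as the vesicle.

**(I)** *For $g>0$, with $v<1$ fixed or with free volume, every local minimum of $F$ touches the wall in a set of positive logarithmic capacity. In particular, it does not touch in just one point.*

**(II)** *For every $v\in(0,1)$ there is a finite $g_1(v)$ such that, for $g>g_1(v)$, ground states exist and all of them are axisymmetric. As $g\to\infty$, they converge to $D_v$ in $C^1$, up to horizontal translations, and $F=gM(D_v)+W(D_v)+o(1)$.*

**(III)** *Let*

$$g^*=\tfrac{144}{7}(1-v),\qquad a=\sqrt{\tfrac53(1-v)} .\tag{2}$$

*For every $\delta>0$ there is $v_\delta<1$ such that ground states exist for all $v\in(v_\delta,1)$ and all $g>0$. None is axisymmetric if $g\le(1-\delta)g^*$, and all are axisymmetric if $g\ge(1+\delta)g^*$.*

*If $v\to1$ and $g/g^*\to t<\infty$, the ground state differs by $o(a)$ from the ellipsoid with horizontal semi-axes $1+a\cos(\pi/3\pm\psi)$ and vertical semi-axis $1-a\cos\psi$, where $0\le\psi\le\pi/3$ and*

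$$\sin^2\psi=\tfrac34\max(1-t,0).\tag{3}$$

*Its energy is*

$$F=8\pi+16\pi(1-v)+gV-\frac{64\pi}{35}\,a^3\times\begin{cases}(1+3t)^{3/2},&t\le1\\ 9t-1,&t\ge1\end{cases}\;+\;o(a^3).\tag{4}$$

We begin with the shape equation and the pinned state. In order to prove existence later, we consider the slightly more general energy

$$F_\eta=\int\Phi(H)\,dA+gM,\qquad \Phi=\tfrac12H^2+\tfrac14\eta H^4,\qquad \eta\ge0,$$

and write $N=\Phi'(H)$. Let $\Sigma$ be a local minimum, and let $\Gamma$ be its contact set, which is not empty since $g>0$.

Displace $\Sigma$ by $tX$, with $X\in W^{2,4}$ and $t>0$, and translate it vertically back into contact. The translation changes the energy by $t\,gV\max_\Gamma(-X_z)+o(t)$. The variations $\delta A$ and $\delta V$ are independent, because an embedded surface of constant $H$ is a round sphere. The Hahn–Banach theorem therefore gives a tension $\sigma$, a pressure $P$, and a contact force $\mu\ge0$ such that

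$$\delta\!\int\!\Phi\,dA+\sigma\,\delta A-P\,\delta V+g\,\delta M=\int X_z\,d\mu .\tag{5}$$

Here $\mu$ is a measure on $\Gamma$ of total mass $gV$. For free volume, $P=0$.

With tangent vectors $e_i$, one has $\delta H=-\nu\cdot\Delta X-2\,\mathrm{II}^{ij}e_i\cdot\nabla_jX$. Thus Eq. (5) has the form

$$\Delta(N\nu)=\operatorname{div}O(|N||\mathrm{II}|)+\text{a finite measure}.$$

Linear $L^p$ theory applies by duality, since the metric is in $W^{1,4}$. Also, $H\in L^p$ implies $\mathrm{II}\in L^p$ for $4\le p<\infty$.

If $\eta=0$, we have $N\,\mathrm{II}\in L^2$ at once. If $\eta>0$, we start from $N\,\mathrm{II}\in L^1$, which gives $N\in L^s$ for $s<2$. Then $N\,\mathrm{II}\in L^s$ for $s<3/2$, hence $N\in L^s$ for $s<6$, and again $N\,\mathrm{II}\in L^2$. In both cases it follows that $N,H\in W^{1,s}$ for all $s<2$, and that $\mathrm{II}\in L^p$ for all finite $p$. We may now insert normal displacements and obtain

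$$-\Delta N-|\mathrm{II}|^2N+H\Phi+\sigma H=P-gz-\mu .\tag{6}$$

The next argument is adapted from the obstacle problem for plates [8]. By Eq. (6), $N=N_0-G\mu$, where $N_0$ is continuous and $G$ is the Green's function of $1-\Delta$, which is positive and has a logarithmic singularity. Hence $N$ and $H$ are upper semicontinuous, with values in $[-\infty,\infty)$.

Suppose that $H<0$ at a contact point. Then $H<0$ nearby. There the membrane is the graph of a function $Z\ge0$, with $H=\operatorname{div}\big(\nabla Z/\sqrt{1+|\nabla Z|^2}\big)$ and with an interior minimum. This contradicts the strong maximum principle, so

$$H\ge0\quad\text{on }\Gamma .\tag{7}$$

It follows that $G\mu\le\max N_0$ on $\Gamma$, and therefore $\int G\mu\,d\mu<\infty$. Thus $\Gamma$ carries a nonzero measure of finite logarithmic energy, which proves (I). It also follows that $N\in H^1$ and that Eq. (6) can be tested with $H^1$ functions.

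A rough estimate, not used below, suggests why a threshold appears numerically. Around a small contact on a nearly spherical vesicle, Eq. (6) gives $H\simeq2+(2g/3)\ln r$. This vanishes at $r\sim e^{-3/g}$, which is about $10^{-3}$ for $g=0.45$.

We now turn to large $g$, and need the following classical facts [9]. For $B>0$, the functional $A+BM$ has a minimizer at fixed volume in the half-space, unique up to horizontal translations. Here $A$ includes the wetted area. This drop is a convex $C^{1,1}$ body of revolution that rests on a disc. Its free surface obeys $H=P_D-Bz>0$, and the radial component $\nu_r$ of its normal is positive except at the apex.

By uniqueness, the drop depends continuously on $B$. Its reduced volume tends to 1 as $B\to0$. It tends to 0 as $B\to\infty$, since $M\to0$ and $A\ge V^2/M$. This yields the drop $D_v$ and its parameter $B=B(v)$, with $B\to0$ as $v\to1$. Every shape with the same area and volume satisfies

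$$M\ge M(D_v),\tag{8}$$

with equality only for $D_v$. A dilation gives $3P_DV=2A+4BM$. Hence $P_D\to2$ as $v\to1$, and $8\pi\le W(D_v)\le2\pi P_D^2\to8\pi$.

Statements (II) and (III) will follow from the analysis of two kinds of parameter sequences:

- (a) $v<1$ is fixed and $g\to\infty$. We put $D=D_v$.
- (b) $v\to1$ and $g>0$ is arbitrary. Then $D$ is the unit ball resting on the wall, with $B=0$ and $P_D=2$.

In both cases $\eta\to0$, with $\eta=0$ allowed. All shapes touch the wall and have their center of mass on the $z$ axis. We omit the sequence index and pass to subsequences freely. The constants $c,C>0$ do not depend on the index.

**Lemma 1.** *Any shapes with $F_\eta\le F_\eta(D_v)$ converge to $\partial D$, with $W\to W(D)$ and $\eta\int H^4\to0$. For finite $p\ge4$, they eventually satisfy*

$$\|\mathrm{II}\|_p\le C_p(1+\|H\|_p).\tag{9}$$

*If $\|H\|_4$ is bounded, they are locally graphs of uniform size, and the convergence is in $C^1$.*

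*Proof.* By Eq. (8), $\int\Phi\le W(D)+o(1)$. In case (a), we also have $M\to M(D)$. The diameter is at most $C\sqrt{AW}$ [10], so the regions converge in $L^1$. Their limit is $D$ in case (a), by uniqueness of the drop. In case (b) it is a unit ball, by the isoperimetric inequality. The areas converge as well, so by Reshetnyak's theorem all integrals of continuous functions of $(x,\nu)$ converge.

For a $C^1$ vector field $Y$,

$$\int|H\nu-Y|^2=2W-2\int\operatorname{div}_\Sigma Y+\int|Y|^2 .$$

Since $Y$ can approximate $H\nu$ on $\partial D$, this gives $W\to W(D)$ and $\eta\int H^4\to0$, together with

$$\int_\Sigma|H\nu-Y|^2\to\int_{\partial D}|H\nu-Y|^2 .\tag{10}$$

In particular, $\int_{|H|>K}H^2$ is eventually as small as we like if $K$ is large.

For balls centered on $\Sigma$ and $s\le r$, the monotonicity formula [10] reads

$$s^{-2}|\Sigma\cap B_s|\le(1+\epsilon)\,r^{-2}|\Sigma\cap B_r|+C_\epsilon\int_{B_r}H^2 .$$

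Letting $r\to\infty$ gives $|\Sigma\cap B_s|\le Cs^2$, so $\int_{B_r}H^2$ is uniformly small for small $r$. Letting $s\to0$ gives a lower area bound, and hence Hausdorff convergence. In particular, the limit ball in case (b) touches the wall. Finally, for any $\epsilon$ there is a fixed $r_0$ such that eventually $|\Sigma\cap B_r|\le(1+\epsilon)\pi r^2$ for all $r\le r_0$.

Let $r(x)$ be the largest $r\le r_0$ with $r\int_{B_r(x)}|H|^3\le\epsilon^3$. This function is 1-Lipschitz. For a universal small $\epsilon$, Allard's theorem [11] states that $\Sigma\cap B_{\theta r(x)}(x)$ is a single graph with a scale-invariant $C^{1,1/3}$ bound, where $\theta\le1/2$ is universal. Apply the interior $L^p$ estimate to these graphs, and sum over a cover of bounded overlap:

$$\int|\mathrm{II}|^p\le C\int\big(|H|^p+r(x)^{-p}\big).$$

Where $r(x)<r_0$, the quantity $r(x)^{-3}$ is at most a constant times the maximal function of $|H|^3$. Since $p>3$, the maximal inequality gives Eq. (9). If $\|H\|_4\le C$, Hölder's inequality gives $r(x)\ge c$, which proves the last claim. ∎

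The main step is a curvature bound that stays uniform when the tension diverges.

**Lemma 2.** *For minimizers of $F_\eta$, either $\sigma$, $P$ and $g$ remain bounded, or*

$$\sigma\to+\infty,\qquad P/\sigma\to P_D,\qquad g/\sigma\to B.\tag{11}$$

*In both cases $\|H\|_p\le C_p$ for every finite $p$.*

*Proof.* The Gauss–Bonnet theorem bounds $\|\mathrm{II}\|_2$, and Lemma 1 bounds $\eta\|\mathrm{II}\|_4^4$. Hence the first and second variations of $\int\Phi$ along a fixed smooth field are bounded.

Suppose that $\Lambda=|\sigma|+|P|+g\to\infty$, and let $(\sigma,P,g)/\Lambda\to(\hat\sigma,\hat P,\hat g)$. Equation (5), with fields supported in $z>0$, gives $\hat\sigma H=\hat P-\hat gz$ on the free surface of $D$. Thus $\hat P=\hat\sigma P_D$, $\hat g=\hat\sigma B$ and $\hat\sigma\ne0$. In case (a), $\hat g\ge0$ then forces $\hat\sigma>0$.

In case (b) we use the second variation. The constraints are independent already on fields supported in $z>0$. Otherwise $H$ would be constant off $\Gamma$ and zero almost everywhere on $\Gamma$, and $H\in W^{1,s}$ would make it constant everywhere. So the second variation of $F_\eta+\sigma A-PV$ is nonnegative for all such fields with $\delta A=\delta V=0$.

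Fix three fields supported near the top of the ball, with independent normal components. Some normalized combination of them satisfies both constraints. In the limit, its normal component $f\neq0$ obeys $\hat\sigma\int(|\nabla f|^2-2f^2)\ge0$. The integral is positive for functions supported in a small cap, so $\hat\sigma>0$. This proves the alternative.

In either case, $\sigma\ge-C$ and $|P-gz|\le C(1+\max(\sigma,0))$. Put $y=\max(|H|-K,0)$ and test Eq. (6) with $y\operatorname{sgn}H$. The contact term has a favorable sign by Eq. (7), and so has the term $H\Phi$. For large fixed $K$, we have $|P-gz|-\sigma|H|\le C(1+|H|)$ wherever $y>0$. Using Eq. (9),

$$I:=\int(1+3\eta y^2)|\nabla y|^2\le C_K+C\big(\|y\|_4^4+\eta\|y\|_6^6\big),\tag{12}$$

where $C$ does not depend on $K$.

Let $\epsilon^2=\int_{|H|>K}H^2$, which is small for large $K$. Apply the Michael–Simon inequality $\|f\|_2\le C\int(|\nabla f|+|Hf|)$ [12] to $f=y^2$ and to $f=y^3$. The terms containing $H$ can be absorbed, and we find

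$$\|y\|_4^4\le C\epsilon^2\|\nabla y\|_2^2,\qquad \|y\|_6^6\le C\epsilon^2\|y\nabla y\|_2^2 .$$

Hence $I\le C_K+C\epsilon^2I$, so $I$ is bounded. The same inequality with $f=y^j$ then bounds $\|y\|_{2j}$ for all $j$, by induction. ∎

Existence now follows. Both lemmas hold for arbitrary choices of the shapes and of $\eta\to0$. Their bounds are therefore uniform once $g$ is large (for fixed $v$) or $v$ is close to 1, and $\eta$ is small. Fix such $v$ and $g$.

For $\eta>0$, a minimizing sequence of $F_\eta$ has bounded $\|H\|_4$. By Lemma 1 it converges, in $C^1$ and weakly in $W^{2,4}$, to an embedded minimizer. By Lemma 2 these minimizers are compact in the same sense as $\eta\to0$. Their limit minimizes $F$, by lower semicontinuity.

From now on, $\eta=0$ and $\Sigma$ is any ground state. The convergence and the energy expansion in (II) follow from the lemmas and Eq. (8).

Next, we show that **$\Sigma$ is eventually axisymmetric whenever Eq. (11) holds.** Since $D$ is convex, $\Sigma$ is a radial graph $\rho(n)\,n$ over the unit sphere, seen from its center of mass. The function $\rho$ is bounded in $W^{2,4}$ and tends to $\rho_D$ in $C^1$. Suppose that some rotation about the vertical turns $\rho$ into $\rho+\phi$ with $\phi\ne0$. Then $\phi\to0$ in $C^1$, and $\phi$ has zero azimuthal average.

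Let $L=W+\sigma A-PV+gM$. The height of a membrane point is affine in $\rho$, and the rotated shape lies above the wall. Hence $n_z\phi\ge0$ on $\Gamma$. Equation (5) and $L(\rho+\phi)=L(\rho)$ give

$$\int|n_z\phi|\,d\mu+\int_0^1(1-s)\,L''(\rho+s\phi)[\phi,\phi]\,ds=0 .\tag{13}$$

The integrand of $W$ is the square of a uniformly elliptic quasilinear operator. The terms of $W''$ other than the leading square are at most $C\|\phi\|_{H^2}\|\phi\|_{W^{1,4}}$. By interpolation,

$$W''[\phi,\phi]\ge c\|\phi\|_{H^2}^2-C\|\phi\|_{H^1}^2 .$$

The coefficients of $(L-W)''/\sigma$ involve only the radial function and its gradient. They converge uniformly to those of

$$J=(A-P_DV+BM)''(\rho_D),\qquad J[\phi]\ge c\|\phi\|_{H^1}^2-C\|\phi\|_2^2 .$$

For $\hat\phi=\phi/\|\phi\|_{H^1}$, Eq. (13) becomes

$$\frac{2}{\sigma\|\phi\|_{H^1}}\int|n_z\hat\phi|\,d\mu+\frac c\sigma\|\hat\phi\|_{H^2}^2+J[\hat\phi]\le o(1).\tag{14}$$

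Thus $\hat\phi$ has a nonzero weak limit $\phi_\infty$ in $H^1$, with $J[\phi_\infty]\le0$. Moreover, $\|\hat\phi\|_{H^2}\le C\sqrt\sigma$ and $\sigma^{-1}\int|\hat\phi|\,d\mu\to0$. Let $f=(n\cdot\nu)\phi_\infty$ be the corresponding normal displacement of $\partial D$.

In case (a), $f$ vanishes on the contact disc. To see this, insert the radial displacement $\zeta\hat\phi$ into Eq. (5), with $\zeta$ smooth and supported inside the disc, and divide by $\sigma$. The bending term is $O(\sigma^{-1/2})$, and the contact term tends to zero. What remains is $P_D\int\zeta f\,dA=0$.

In both cases, $J$ therefore reduces to the Jacobi form of the free surface,

$$J=\int\big(|\nabla f|^2-|\mathrm{II}|^2f^2+B\nu_zf^2\big)\,dA .$$

Write $f=\sum_{m\ne0}f_m(s)e^{im\varphi}$, where $s$ is the arclength of the contour and $r(s)$ is the distance from the axis. Horizontal translations show that $\nu_r>0$ solves the Jacobi equation for $|m|=1$. Substituting $f_m=\nu_r\cdot(f_m/\nu_r)$ and integrating by parts gives

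$$J\ge2\pi\sum_{m\ne0}\int\Big[\nu_r^2\,\big|(f_m/\nu_r)'\big|^2+\frac{m^2-1}{r^2}|f_m|^2\Big]r\,ds .$$

This is an identity for compactly supported $f_m$, and it extends as an inequality by approximation.

Hence $J\le0$ forces $f=b\cdot\nu$ for a horizontal vector $b\ne0$. This displacement moves the center of mass by $b$. But $\rho$ and $\rho+\phi$ have the same center of mass, so $b=0$, a contradiction. Since Eq. (11) always holds in case (a), the proof of (II) is complete.

For (III), it remains to treat case (b) with bounded $\sigma$, $P$ and $g$. By Eq. (10) and Lemma 2, $H\to2$ in $L^4$, so $\rho\to1$ in $W^{2,4}$. After a small shift of the origin and a rescaling, we write $\Sigma$ as $(1+u(n))\,n$, where $u=\sum_{l\ge2}u_l$ contains no spherical harmonics with $l=0,1$. Let $\|u\|$ denote the $W^{2,4}$ norm, let $u_\perp=u-u_2$, and let $S$ be the south pole.

With $\gamma=gV$, the scale-invariant form of the problem is

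$$F=W(u)+\gamma\max_nh_n(u),\qquad h_n=\frac{\bar z-(1+u(n))\,n_z}{\bar R},$$

subject to $d(u):=\frac{8\pi}{3}(1-v(u))=\frac{8\pi}{5}a^2$. Here $\bar z$ is the vertical coordinate of the center of mass and $4\pi\bar R^2$ is the area of the graph. Equation (5) says that $u$ is a stationary point of

$$\mathcal N=W-\tau d+\int h_n\,d\mu(n),$$

where $\tau=(gM/V-P)/2$ is bounded. The measure $\mu$ has mass $\gamma$, and its support shrinks to $S$.

The familiar expansion about the sphere [13] is

$$W-\tau d=8\pi+\tfrac12\sum_l(l-1)(l+2)\,[\,l(l+1)-\tau\,]\,\|u_l\|_2^2+O(\|u\|^3),\tag{15}$$

and $h_n=-n_z(1+u(n))+O(\|u\|^2)$.

We control the remainders by three facts. The first two follow from the Sobolev inequalities, because the integrands are at most quadratic in $\nabla^2u$.

1. The Hessians of $W$, $d$ and $h_n$ are bounded forms on $H^2$ that depend smoothly on $u\in W^{2,4}$.
2. The gradient of $W-\tau d$ differs from its linear part by $O(\|u\|^2)$ in the dual of $W^{2,4/3}$. The gradients of the $h_n$ are bounded in that space.
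3. For $u$ small in $C^1$, $d(u)$ is comparable to $\|u\|_{H^1}^2$ [14]. Hence $\|u\|_{H^1}$ is comparable to $a$.

Stationarity and the elliptic $L^4$ estimate give

$$\|u\|\le C(\|u\|_2+\gamma+\|u\|^2),\qquad \|u_\perp\|\le C(\|u_\perp\|_2+\gamma+\|u\|^2).\tag{16}$$

Varying $u$ by the Legendre polynomial $P_2(n_z)$ gives

$$\tfrac{16\pi}{5}(6-\tau)\,u_2(S)=-\gamma\,(1+o(1))+O(\|u\|^2).\tag{17}$$

Together these imply $\|u\|+\gamma\le Ca$. In particular, $\max_nh_n=1+u(S)+O(a^2)$.

The symmetry test (13) carries over. If $u+\phi$ is a copy of $u$ rotated about the vertical, then $\mathcal N(u+\phi)\le\mathcal N(u)$, because $h_n(u)$ is maximal on the support of $\mu$. Therefore

$$\int_0^1(1-s)\,\mathcal N''(u+s\phi)[\phi,\phi]\,ds\le0 .\tag{18}$$

So $u$ is axisymmetric whenever these Hessians are positive definite.

Suppose first that $\gamma\ge ca$. Reverse the sign of $u_2$, and restore the constraint by a factor $1+O(a)$. This changes $F$ by $-2\gamma u_2(S)+O(a^3)$, so $u_2(S)\le Ca^2$. Since $\tau$ is bounded, Eq. (17) gives $|u_2(S)|\ge ca$. Hence $u_2(S)<0$, and Eq. (17) then gives $6-\tau\ge c$. The quadratic form in Eq. (15) is thus coercive on $H^2$, and $\mathcal N''$ differs from it by $O(a)$. The ground state is axisymmetric.

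The transition occurs in the remaining regime, $\gamma=o(a)$. Write $u_2=\lambda q$, where $\lambda\ge0$, $q=n\cdot Qn$, and $Q$ is a symmetric traceless matrix with $\operatorname{tr}Q^2=\frac32a^2$. Since $\|q\|_2^2=\frac{8\pi}{15}\operatorname{tr}Q^2$, the constraint gives

$$|\lambda-1|\,a\le C\big(a^2+\|u_\perp\|_{H^2}\big).$$

The quadratic part of $W-6d$ does not involve $u_2$. By rotational invariance, its cubic part on the $l=2$ modes is $-\beta\operatorname{tr}Q^3$.

The constant $\beta$ can therefore be read off from spheroids. For semi-axes $\sqrt{1-x},\sqrt{1-x},1$, direct integration gives

$$W=2\pi\big(3-\tfrac23x+j\big),\qquad v^{-2/3}=\tfrac12(1-x)^{1/3}(1+j),$$

$$j=\frac{\arcsin\sqrt x}{\sqrt{x(1-x)}}=1+\tfrac23x+\tfrac8{15}x^2+\tfrac{16}{35}x^3+\dots$$

Hence $1-v=\frac1{15}x^2+\frac{58}{945}x^3+\dots$ and $W-6d=8\pi-\frac{64\pi}{945}x^3+\dots$. To first order, $u=\frac x3P_2$, for which $\operatorname{tr}Q^3=x^3/36$. Thus $\beta=256\pi/105$.

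Collecting terms, we find

$$F=8\pi+16\pi(1-v)+\gamma+E(Q)+\mathcal K[u_\perp]+O\big((a^2+\gamma)(a^2+\|u_\perp\|_{H^2})\big),\tag{19}$$

$$E(Q)=-\beta\operatorname{tr}Q^3+\gamma Q_{zz}.$$

Here $\mathcal K[u_\perp]\ge c\|u_\perp\|_{H^2}^2$ is the quadratic part of Eq. (15) at $\tau=6$. Every $Q$ is realized by an admissible shape with $u_\perp=0$. Comparison with these shapes, followed by Eq. (16), shows that the ground state satisfies

$$\|u-q\|\le C(a^2+\gamma)=o(a),\qquad E(Q)\le\min E+C(a^2+\gamma)^2 .\tag{20}$$

The last error is small compared with $a^3+\gamma a$, the scale of $E$.

A ground state must also be optimal among its own rigid rotations, which change only $\max_nh_n$. Hence $Q_{zz}$ is the lowest eigenvalue of $Q$, up to $o(a)$, however small $g>0$ may be. Write the eigenvalues as $a\cos(\pi/3\pm\psi)$ and $-a\cos\psi$, with $\xi=\cos\psi\in[\frac12,1]$. For this orientation,

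$$E=\frac{64\pi}{35}a^3\Big(4\xi^3-3\xi-9\frac{\gamma}{\gamma^*}\xi\Big),\qquad \gamma^*=\frac{27}{4}\beta a^2=\frac{4\pi}{3}g^* .$$

This is strictly convex in $\xi$. With $t=\lim\gamma/\gamma^*=\lim g/g^*$, the minimum lies at $\xi^2=(1+3t)/4$ for $t\le1$, and at $\xi=1$ for $t\ge1$. Equations (3) and (4) follow. For $t<1$, the two horizontal eigenvalues differ by $\sqrt3\,a\sin\psi+o(a)$, so the ground state is not axisymmetric.

Finally, let $1<t\le\infty$. Then $Q=a\operatorname{diag}(\frac12,\frac12,-1)+o(a)$, and all shapes in Eq. (18) equal $q+o(a)$. Put $k=\frac{32\pi}{15}(6-\tau)$, so that the $l=2$ term of Eq. (15) is $\frac12k\operatorname{tr}Q^2$. Stationarity in the direction $q$ gives

$$\tfrac32ka^2(1+o(1))+\tfrac94\beta a^3-\gamma a=o(\gamma a),$$

and hence

$$k=\frac{2\gamma}{3a}-\frac32\beta a+o(\gamma/a).$$

In particular, $\tau\to6$. Decompose $\phi=n\cdot Rn+\phi_\perp$, with $R$ symmetric and traceless. By fact 1 above,

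$$\mathcal N''[\phi,\phi]\ge k\operatorname{tr}R^2-6\beta\operatorname{tr}(QR^2)-o(\gamma/a)\operatorname{tr}R^2+c\|\phi_\perp\|_{H^2}^2-Ca\|\phi_\perp\|_{H^2}\|\phi\|_{H^2}.$$

The last term is absorbed by the two before it. Since $\operatorname{tr}(QR^2)\le(\frac a2+o(a))\operatorname{tr}R^2$, we obtain

$$\mathcal N''[\phi,\phi]\ge\frac{2}{3a}\big(\gamma-\gamma^*-o(\gamma)\big)\operatorname{tr}R^2+c\|\phi_\perp\|_{H^2}^2 .$$

This is positive definite, so Eq. (18) forces $\phi=0$. Every sequence of type (b) has a subsequence in one of the cases treated, which completes the proof of (III).

These results give parameter-free predictions for experiments. For $\kappa=10^{-19}$ J, $R_0=5\,\mu$m and the density difference of 3.3 g/l used in Ref. [2], one has $g\simeq0.2$. Equation (2) then places the transition at $v\simeq0.99$. Below the transition, the two horizontal semi-axes differ by $\frac32aR_0\sqrt{1-g/g^*}$ to leading order. For heavy vesicles, Eq. (11) fixes the tension as $\sigma\simeq g/B(v)$, which supports treating them as drops [3]. The flat disc of Ref. [1] approximates this drop for small $v$.

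Equation (2) is the leading term only. At $v=0.94$, where $a\simeq0.3$, it gives $g^*\simeq1.2$, whereas the numerical value quoted in Ref. [2] is 2.2. Our constants $g_1(v)$ and $v_\delta$ are not explicit. We have shown that any jump of the shape at the transition is $o(a)$, but we have not resolved the window $g/g^*=1+o(1)$ more finely. The tricritical point found near $v=0.88$ [1] is not covered by our results.

In conclusion, gravity makes the ground state of a vesicle exactly axisymmetric at a finite $g$ for every reduced volume. Near the sphere, the symmetry is restored along a line of slope $144/7$, through a continuous limiting family of triaxial shapes, and it is not lost again at any larger $g$. On a hard wall, no pinned regime precedes these states.

**References**

[1] M. Kraus, U. Seifert, and R. Lipowsky, Europhys. Lett. **32**, 431 (1995); arXiv:cond-mat/9509174.

[2] H.-G. Döbereiner, E. Evans, M. Kraus, U. Seifert, and M. Wortis, Phys. Rev. E **55**, 4458 (1997).

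[3] P.-H. Puech and F. Brochard-Wyart, Eur. Phys. J. E **15**, 127 (2004).

[4] *Switchable wetting of stimulus responsive polymer brushes by lipid vesicles: experiments and simulations*, arXiv:2203.14797.

[5] J. Schygulla, Arch. Ration. Mech. Anal. **203**, 901 (2012).

[6] M. Goldman, M. Novaga, and M. Röger, arXiv:1801.01418; M. Goldman, M. Novaga, and B. Ruffini, arXiv:2409.01045.

[7] The relation between logarithmic curvature and point forces is well known; see, e.g., H. Wu, arXiv:2609.28278.

[8] J. Frehse, Abh. Math. Sem. Univ. Hamburg **36**, 140 (1971); L. A. Caffarelli and A. Friedman, Ann. Scuola Norm. Sup. Pisa (4) **6**, 151 (1979).

[9] E. Gonzalez, Rend. Sem. Mat. Univ. Padova **55**, 289 (1976); E. Gonzalez and I. Tamanini, *ibid.* **58**, 35 (1977); H. C. Wente, Pacific J. Math. **88**, 387 (1980); R. Finn, *ibid.* **88**, 541 (1980), and *Equilibrium Capillary Surfaces* (Springer, New York, 1986).

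[10] L. Simon, Commun. Anal. Geom. **1**, 281 (1993).

[11] W. K. Allard, Ann. Math. **95**, 417 (1972).

[12] J. H. Michael and L. Simon, Commun. Pure Appl. Math. **26**, 361 (1973).

[13] S. T. Milner and S. A. Safran, Phys. Rev. A **36**, 4371 (1987); Ou-Yang Zhong-can and W. Helfrich, *ibid.* **39**, 5280 (1989). The cubic term for free vesicles is also known from this literature. An $l=2$ truncation with gravity was used as an approximation in Ref. [1].

[14] B. Fuglede, Trans. Amer. Math. Soc. **314**, 619 (1989).
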